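# Fragment-wise differentiation in every metric measure space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Eriksson-Bique and Soultanis differentiate Lipschitz functions along curve fragments in spaces of finite Hausdorff dimension. We remove the dimension assumption. Every complete separable metric measure space carries a Borel bundle of separable Banach spaces on which each Lipschitz function has a unique differential, whose norm is the minimal ∗-upper gradient.

The differential gives a first-order expansion in all tangent directions at once, along a random exponential map that does not depend on the function. Conversely, a single Lipschitz function is non-differentiable in every direction outside the weak\* closure of the bundle. This extends the Alberti–Marchese theorem to all separable reflexive spaces.

Our chain rule concerns fragments tangent to the bundle, and this restriction is necessary. A Borel differential valid along almost all fragments need not exist, and the existence of a universally measurable one is independent of ZFC.

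## 1. Introduction

### Setting

Let $(X,d)$ be complete and separable, with a nonzero σ-finite Borel measure $\mu$. Only null sets matter, so we take $\mu$ to be a probability measure. Fix an isometric embedding $X\subset\ell^\infty$; its coordinates serve as a global chart. On $\ell^\infty$, "Borel" refers to the σ-algebra generated by the coordinates. We write $\|\cdot\|$ for the norms of $\ell^1$ and $\ell^\infty$, and $\lambda\cdot v$ for their pairing.

A *fragment* is a Lipschitz map $\gamma$ from a compact subset of $\mathbb R$ to $X$. Its coordinatewise derivative $\gamma'(t)\in\ell^\infty$ exists a.e., and $\|\gamma'\|$ is a.e. the metric speed. A property holds *along a.e. fragment* if there is a $\mu$-null set $N$ such that, for every fragment, it holds at a.e. $t$ with $\gamma(t)\notin N$.

The paper [BES] uses bi-Lipschitz fragments and $\infty$-modulus. For statements about derivatives this is equivalent: the set where the speed is positive is almost covered by compact sets on which $\gamma$ is bi-Lipschitz [Ki, Lemma 4].

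The *minimal ∗-upper gradient* $|Df|_*$ of a Lipschitz function $f$ is the a.e. least Borel $\rho\ge0$ such that $|(f\circ\gamma)'|\le\rho(\gamma)\|\gamma'\|$ along a.e. fragment [BES, §2.4].

### Previous results

The main theorem of [BES] (Theorems 1.2 and 5.5) builds on work of Cheeger [Ch], Bate [Ba] and Schioppa [S1]. It says that a space of finite Hausdorff dimension is covered by countably many *fragment-wise charts* $(U,\psi)$, with $\psi:X\to\mathbb R^n$ Lipschitz. On such a chart, every Lipschitz $f$ has an a.e. unique Borel differential $\xi:U\to(\mathbb R^n)^*$ satisfying $(f\circ\gamma)'=\xi((\psi\circ\gamma)')$ along a.e. fragment in $U$. A pointwise norm of $\xi$ equals $|Df|_*$. The same paper shows that the directions of fragments are dense.

The strongest related results that I know are the following.

- Schioppa [S2] constructs Alberti representations in prescribed directions when the module of derivations is finitely generated.
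- Bate–Caputo–Takáč–Valentine–Wald [BCTVW] and Arroyo-Rabasa–Bouchitté [AB] decompose every metric 1-current into fragments, with no dimension bound.
- In $\mathbb R^n$, Alberti and Marchese [AM] show that Lipschitz functions are differentiable along the decomposability bundle of $\mu$, and that one function is differentiable in no other direction.
- Caamano, Eriksson-Bique and Soultanis [CES] allow targets with the Radon–Nikodym property (RNP), still on finite-dimensional charts. They also construct decomposability bundles in a class of RNP spaces that includes the uniformly convex ones.

### New results

A *field* is a bounded Borel map $X\to\ell^\infty$. A *bundle* $T$ assigns to each $x$ the norm-closed span $T_x$ of the values at $x$ of countably many fields. Its total space $\{(x,v):v\in T_x\}$ is Borel. A *covector field* is a Borel function on the total space that is bounded and linear on each $T_x$. Write $\widehat T_x$ for the weak\* closure of $T_x$.

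An *integral family* of a field $v$ is an Alberti representation of $\mu$ with velocity exactly $v$. Precisely, it consists of a finite measure $P$ on a standard Borel space $\Omega$, a Borel set $\Delta\subset\Omega\times[0,1]$, and a Borel map $(\omega,t)\mapsto\gamma_\omega(t)$ from $\Delta$ to $X$, such that:

- the map pushes $P\otimes dt$ forward to $\mu$;
- each $\gamma_\omega$ is a possibly empty fragment with $\gamma_\omega'=v(\gamma_\omega)$ a.e.

**Theorem A (differentials).** *For every $(X,d,\mu)$ and every norm-separable subspace $E\subset\ell^\infty$, there is a bundle $T$ with the following properties.*

1. *Every Lipschitz $f:X\to\mathbb R$ has an a.e. unique covector field $df$ such that, along a.e. fragment,*
$$(f\circ\gamma)'(t)=d_{\gamma(t)}f(\gamma'(t))\quad\text{whenever }\gamma'(t)\in T_{\gamma(t)}.$$
2. *$\|d_xf\|_{T_x^*}=|Df|_*(x)$ for a.e. $x$.*
3. *Every bounded Borel section of $T$ has an integral family.*
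4. *Along a.e. fragment, $\gamma'(t)\in\widehat T_{\gamma(t)}$. Moreover, $\gamma'(t)\in T_{\gamma(t)}$ whenever $T_{\gamma(t)}$ is reflexive or $\gamma'(t)\in E$.*
5. *If $(U,\psi)$ is an $n$-dimensional fragment-wise chart, then $d_x\psi:T_x\to\mathbb R^n$ is an isomorphism for a.e. $x\in U$, and the differential of [BES] is $d_xf\circ(d_x\psi)^{-1}$.*

Thus the chain rule holds along a.e. fragment, with no tangency condition, if the fibres are reflexive or if $X$ lies in an RNP space $E$. In general $T$ involves a choice. Fix one, constructed as in Section 4.

It is remarked in [BES] that their differential gives no control along changing directions, and that their theory has no non-differentiability statement. The next two theorems supply both. To my knowledge they are new even for spaces of finite Hausdorff dimension.

**Theorem B (all directions at once).** *Let $\varepsilon>0$. There is a Borel family of probability measures $\pi_{x,v}$ on $X$, for $v\in T_x$, with $\pi_{x,v}$ concentrated on $\bar B(x,(1+\varepsilon)\|v\|)$ and with the following property. For every Lipschitz $f$, for a.e. $x$, and for every compact subset $C$ of the unit sphere of $T_x$,*
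$$\lim_{r\downarrow0}\ \sup_{v\in C}\ \frac1r\int\big|f(y)-f(x)-r\,d_xf(v)\big|\,d\pi_{x,rv}(y)=0 .$$
*If the metric $d$ is doubling, with $\mu$ arbitrary, one can take Dirac masses $\pi_{x,v}=\delta_{\exp_xv}$. Then for every Lipschitz $f$ and a.e. $x$,*
$$f(\exp_xv)=f(x)+d_xf(v)+o(\|v\|)\qquad\text{as }v\to0\text{ in }T_x .$$

**Theorem C (converse).** *There is a 1-Lipschitz $g:\ell^\infty\to\mathbb R$ with the following property at a.e. $x\in X$. If $\gamma:[0,1]\to\ell^\infty$ is Lipschitz, $\gamma(0)=x$, and $\gamma'(0)$ exists coordinatewise and lies outside $\widehat T_x$, then $g\circ\gamma$ has no right derivative at $0$.*

By affine interpolation across gaps, this also applies to $g|_X$ and to fragments in $X$ whose domain has right density one at $0$. When $T_x$ is reflexive, $\widehat T_x=T_x$.

**Corollary D.** *Let $\mu$ be a finite Borel measure on a separable RNP space $E$. Then the decomposability bundle exists: there is an a.e. least bundle $T_x\subset E$ containing the velocities along a.e. fragment. Every Lipschitz $f:E\to\mathbb R$ is Gateaux differentiable along $T_x$ at a.e. $x$.*

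*If $E^*$ is separable, for instance if $E$ is reflexive, then some Lipschitz function has, at a.e. $x$, no directional derivative in any direction outside $T_x$. In that case all Lipschitz functions are Gateaux differentiable $\mu$-a.e. if and only if $T_x=E$ a.e.*

Finally, the tangency condition in Theorem A(1) cannot be dropped.

**Theorem E (optimality).**

1. *There is a compact metric measure space with the following property. For every sequence $\psi=(\psi_i)$ of Lipschitz functions, there is a Lipschitz $f$ for which no Borel $F:X\times\mathbb R^{\mathbb N}\to\mathbb R$ satisfies*
$$(f\circ\gamma)'=F\big(\gamma,(\psi\circ\gamma)'\big)\quad\text{along a.e. fragment.}\tag{1}$$
2. *The following statement is independent of ZFC. Every $(X,d,\mu)$ has a sequence $\psi$ of 1-Lipschitz functions such that every Lipschitz $f$ satisfies (1) for some universally measurable $F:X\times\ell^\infty\to\mathbb R$, with each $F(x,\cdot)$ linear of norm at most $\operatorname{Lip}f$.*

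I do not know whether Dirac masses suffice in Theorem B without doubling.

## 2. Tangent fields

Let $\mathcal C$ be the algebra of smooth functions of finitely many coordinates that are bounded together with all their derivatives. For $g\in\mathcal C$ we have $Dg(z)\in\ell^1$ and $\operatorname{Lip}g=\sup_{\ell^\infty}\|Dg\|$. Put $\mathcal S=\{g\in\mathcal C:\operatorname{Lip}g\le1\}$.

For $\delta>0$, fix a smooth $\theta_\delta:\mathbb R\to[-2\delta,2\delta]$ with $\theta_\delta(s)=s$ for $|s|\le\delta$, with $0\le\theta_\delta'\le1$, and with $\theta_\delta'$ compactly supported. Fix also a dense sequence $(p_k)$ in $X$.

Write $g_j\rightsquigarrow f$ if $g_j\in\mathcal C$, $\sup_j\operatorname{Lip}g_j<\infty$, and $g_j\to f$ pointwise on $X$. The convergence is then uniform on compact subsets of $X$. Every 1-Lipschitz $f$ is such a limit with $g_j\in\mathcal S$: truncate and mollify
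$$z\mapsto\min_{k\le j}\Big(f(p_k)+\max_{i\le n}|z_i-(p_k)_i|\Big)$$
with $n=n(j)$ large.

If $g_j\rightsquigarrow f$ and $\gamma$ is any fragment, then $Dg_j(\gamma)\cdot\gamma'=(g_j\circ\gamma)'$ converges weak\* to $(f\circ\gamma)'$. To see this, extend the compositions affinely across the gaps of the domain. Hence
$$\liminf_jDg_j(\gamma)\cdot\gamma'\le(f\circ\gamma)'\le\limsup_jDg_j(\gamma)\cdot\gamma'\quad\text{a.e.}\tag{2}$$

**Definition.** A field $v$ is *tangent* if $Dg_j\cdot v\to0$ weak\* in $L^\infty(\mu)$ whenever $g_j\rightsquigarrow0$.

These are Weaver's derivations [We], written in coordinates. Suppose $v$ is tangent and $g_j\rightsquigarrow f$. Then $Dg_j\cdot v$ is bounded, and the difference of any two of its subsequences is weak\* null. So it has a weak\* limit $\partial_vf$, which does not depend on $(g_j)$.

The expression $\partial_vf$ is bilinear and satisfies $|\partial_vf|\le\operatorname{Lip}(f)\|v\|$. We have $\partial_vg=Dg\cdot v$ for $g\in\mathcal C$. By truncation, $\partial_v(\lambda\cdot z)=\lambda\cdot v$ for finitely supported $\lambda$. If $h$ is a bounded Borel function, then $hv$ is tangent and $\partial_{hv}f=h\,\partial_vf$.

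By Egorov's theorem, a field that is an a.e. norm limit of tangent fields is tangent. In particular, $v/\|v\|$ (defined as $0$ where $v=0$) is tangent. So is any field glued from tangent fields over a countable Borel partition.

We use two known results.

**(F)** Consider the linear functionals on Lipschitz functions that vanish on constants and are continuous along pointwise convergent equi-Lipschitz sequences. With the norm $\sup_{\operatorname{Lip}f\le1}|\Lambda f|$, they form the Lipschitz-free space $\mathcal F(X)$, which is separable. Each element can be written as $\sum_na_n(\delta_{y_n}-\delta_{x_n})$ with $a_n>0$, $x_n\ne y_n$ and $\sum a_nd(x_n,y_n)<\infty$. See [We, Ch. 3], combined with the Krein–Šmulian theorem.

**(S)** Let $m$ be a finite Borel measure on $\mathbb R^{\mathbb N}$ and let $w:\mathbb R^{\mathbb N}\to[-1,1]^{\mathbb N}$ be Borel, with $\int Dg\cdot w\,dm=0$ for all $g\in\mathcal C$. Then there is a finite measure $P$ on $C([0,1];\mathbb R^{\mathbb N})$ whose time marginals all equal $m$, concentrated on coordinatewise absolutely continuous solutions of $\omega'=w(\omega)$. This is the stationary case of the superposition principle [AT, Theorem 7.1].

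For tangent $v$, the functional $\Lambda_v(f)=\int\partial_vf\,d\mu$ belongs to $\mathcal F(X)$. Indeed, let 1-Lipschitz functions $f_k$ converge pointwise to $f$. Choose $g_k\in\mathcal S$ within $1/k$ of $f_k$ at $p_1,\dots,p_k$, and with $|\Lambda_v(g_k-f_k)|<1/k$. Then $g_k\rightsquigarrow f$, so $\Lambda_v(f_k)\to\Lambda_v(f)$.

The next proof closes a current up to a cycle, an idea taken from [AM, BCTVW, AB].

**Proposition 1.** *A field $v$ is tangent if and only if it has an integral family. If $\|v\|\le1$, the fragments can be taken 1-Lipschitz. For any integral family and any Lipschitz $f$,*
$$(f\circ\gamma_\omega)'=\partial_vf(\gamma_\omega)\quad\text{a.e., for }P\text{-a.e. }\omega.\tag{3}$$

*Proof.* Suppose $v$ has an integral family. If $g_j\rightsquigarrow0$ and $\chi$ is bounded and Borel, dominated convergence gives
$$\int\chi\,Dg_j\cdot v\,d\mu=\iint\chi(\gamma_\omega)(g_j\circ\gamma_\omega)'\,dt\,dP\to0 .$$
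So $v$ is tangent.

Conversely, let $v$ be tangent. By rescaling and subdividing the time interval, we may assume $\|v\|\le1$. Expand $\Lambda_v$ as in (F), and put $l_n=d(x_n,y_n)$. Add a coordinate $z_0$ and identify $X$ with $\{0\}\times X$. Define arcs from $y_n$ to $x_n$ by
$$c_n(s)=\Big(\min(s,l_n-s),\ y_n+\tfrac s{l_n}(x_n-y_n)\Big),\qquad0\le s\le l_n .$$
The measure $\nu=\sum a_n(c_n)_\#ds$ is finite and concentrated on $\{z_0>0\}$. Hence there is a Borel $w$ with $\|w\|\le1$ such that $w=(0,v)$ on $X$ and $w\nu=\sum a_n(c_n)_\#(c_n'\,ds)$. With $m=\mu+\nu$, every $g\in\mathcal C$ satisfies
$$\int Dg\cdot w\,dm=\Lambda_v(g|_X)+\sum_na_n\big(g(x_n)-g(y_n)\big)=0 .$$

Apply (S). Almost every curve $\omega$ starts at a bounded sequence and is 1-Lipschitz for the supremum norm. Since $X$ is norm-closed, $\omega^{-1}(X)$ is compact. The restrictions $\gamma_\omega=\omega|_{\omega^{-1}(X)}$ form an integral family, because $m|_X=\mu$.

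For (3), Mazur's lemma in $L^2(\mu)$ gives $g_j\rightsquigarrow f$ with $Dg_j\cdot v\to\partial_vf$ off a null set. Almost every $\gamma_\omega$ spends zero time in that set. Now apply (2). ∎

We will often use the following consequence. *If a measurable relation between $\gamma$, $\gamma'$ and countably many derivatives $(f_k\circ\gamma)'$ holds along a.e. fragment, then for each tangent $v$ it holds $\mu$-a.e. between $x$, $v(x)$ and the $\partial_vf_k(x)$.* We call this **transfer**.

## 3. Approximation with prescribed gradients

The following lemma yields both the norm identity and the converse. Convex duality of this kind is used in $\mathbb R^n$ in [BCJ].

**Lemma 2.** *Let $f:X\to\mathbb R$ be 1-Lipschitz. Let $\xi:X\to\ell^1$ and $\rho:X\to[0,1]$ be Borel, with $\|\xi\|+\rho\le1$. Suppose that*
$$|\partial_vf-\xi\cdot v|\le\rho\|v\|\quad\text{a.e., for every tangent field }v.\tag{4}$$
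*Then for every compact $K\subset X$ and every $\varepsilon>0$ there is $g\in\mathcal S$ with*
$$\sup_K|g-f|<\varepsilon,\qquad\int_K\big(\|Dg-\xi\|-\rho\big)_+\,d\mu<\varepsilon .$$

*Proof.* Write $\mu_K=\mu|_K$ and suppose the conclusion fails. Then the convex sets
$$\{(g,Dg):g\in\mathcal S\}\quad\text{and}\quad\{(f,\zeta):\|\zeta-\xi\|\le\rho\}$$
are at positive distance in $C(K)\times L^1(\mu_K;\ell^1)$. Separating them gives a signed measure $\sigma$ on $K$ and a field $w$ such that $\Lambda(g)=\int g\,d\sigma+\int Dg\cdot w\,d\mu_K$ satisfies
$$M:=\sup_{\mathcal S}\Lambda<\int f\,d\sigma+\int\big(\xi\cdot w-\rho\|w\|\big)\,d\mu_K .\tag{5}$$

*Step 1: representing $\Lambda$.* Take $R$ with $K\subset[-R,R]^{\mathbb N}$, and let $Z=[-2R,2R]^{\mathbb N}$ with the product topology. Precomposing $g\in\mathcal C$ with $\theta_R$ in each coordinate does not change $\Lambda(g)$. Hence $|\Lambda(g)|\le M\sup_Z\|Dg\|$.

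This supremum is the uniform norm of $(z,b)\mapsto Dg(z)\cdot b$ on the compact space $Z\times[-1,1]^{\mathbb N}$. By the Hahn–Banach and Riesz theorems, $\Lambda$ is represented by a signed measure on that space of total variation at most $M$. Let $\tau$ be the first marginal of its variation. Then
$$\Lambda(g)=\int_ZDg\cdot u\,d\tau,\qquad\tau(Z)\le M,$$
for some Borel $u$ with $\|u\|\le1$. Put $m=\tau+\mu_K$ and write $u\tau-w\mu_K=a\,m$, with $a$ bounded and Borel. We obtain
$$\int Dg\cdot a\,dm=\int g\,d\sigma\qquad(g\in\mathcal C).\tag{6}$$

*Step 2: $1_Ka$ is tangent.* Let $g_j\rightsquigarrow0$. Replace $g_j$ by $\theta_{\delta_j}\circ g_j$, where $\delta_j=\sup_K|g_j|+1/j$. This does not change $Dg_j$ on $K$, and now $g_j\to0$ uniformly on $\ell^\infty$. For $h\in\mathcal C$, (6) gives
$$\int h\,Dg_j\cdot a\,dm=\int hg_j\,d\sigma-\int g_j\,Dh\cdot a\,dm\to0 .$$
Since $\mathcal C$ is dense in $L^1(m)$, we get $Dg_j\cdot a\to0$ weak\* in $L^\infty(m)$, and hence in $L^\infty(\mu_K)$.

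*Step 3: the contradiction.* Write $\tau=\alpha\mu_K+\tau_s$ with $\tau_s\perp\mu_K$. Then $(1+\alpha)a=\alpha u-w$ holds $\mu_K$-a.e., and $a=u$ holds $\tau_s$-a.e. Insert $g_j\in\mathcal S$ with $g_j\rightsquigarrow f$ into (6), and use (4):
$$\int f\,d\sigma\le\int(1+\alpha)\,\partial_{1_Ka}f\,d\mu_K+\tau_s(Z)\le\int\Big(\xi\cdot(\alpha u-w)+\rho\,(\alpha+\|w\|)\Big)d\mu_K+\tau_s(Z).$$
So the right side of (5) is at most $\int\alpha(\|\xi\|+\rho)\,d\mu_K+\tau_s(Z)\le\tau(Z)\le M$. This contradicts (5). ∎

## 4. Proof of Theorem A

Let $\mathcal V$ be the set of tangent fields with $\|v\|\le1$. The key point is that a single countable subset of $\mathcal V$ computes $|Df|_*$ for all $f$.

**Lemma 3.** *There is a sequence $(u_k)\subset\mathcal V$ such that, for every Lipschitz $f$, the function $\rho_f=\sup_k\partial_{u_k}f$ has these properties.*

- (a) *$|\partial_vf|\le\rho_f\|v\|$ a.e., for every tangent $v$.*
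- (b) *There are $g_j\rightsquigarrow f$ with $\operatorname{Lip}g_j\le\operatorname{Lip}f$ and $\limsup_j\|Dg_j\|\le\rho_f$ a.e.*
- (c) *$\rho_f=|Df|_*$ a.e.*

*Proof.* Choose $(u_k)$, including the zero field, so that the $\Lambda_{u_k}$ are dense in the separable set $\{\Lambda_v:v\in\mathcal V\}\subset\mathcal F(X)$.

(a) Suppose $v\in\mathcal V$ and $\delta=\int(\partial_vf-\rho_f)_+\,d\mu>0$. Let $w=v$ where $\partial_vf>\rho_f$. Elsewhere let $w(x)=u_k(x)$ for the first $k$ with $\partial_{u_k}f(x)>\rho_f(x)-\delta/2$. Then $w\in\mathcal V$ and
$$\Lambda_w(f)\ge\int\rho_f\,d\mu+\frac\delta2\ge\sup_k\Lambda_{u_k}(f)+\frac\delta2,$$
which contradicts density. So $\partial_vf\le\rho_f$ for all $v\in\mathcal V$. For a general tangent $v$, apply this to $\pm v/\|v\|$.

(b) Normalize $f$ to have Lipschitz constant 1; constants are trivial. Take increasing compact sets $K_j$ with dense union and $\mu(X\setminus K_j)<2^{-j}$. Apply Lemma 2 with $\xi=0$, $\rho=\rho_f$, $K=K_j$ and $\varepsilon=2^{-j}$. Then $g_j\rightsquigarrow f$ and $\sum_j\int(\|Dg_j\|-\rho_f)_+\,d\mu<\infty$.

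(c) By (b) and (2), $|(f\circ\gamma)'|\le\rho_f(\gamma)\|\gamma'\|$ along a.e. fragment. If $\rho\geq0$ also has this property, transfer gives $\partial_{u_k}f\le\rho$ a.e. for each $k$. ∎

**Construction of $T$.** We first produce additional fields that capture the velocities lying in $E$. Let $E_0$ be a countable dense subset of $E\setminus\{0\}$. For $e\in E_0$, choose a finitely supported $\lambda_e$ with $\lambda_e\cdot e=1$ and $\|\lambda_e\|\le2/\|e\|$. For $n\ge1$ define
$$J_{e,n}z=\big(\lambda_e\cdot z,\ n(z-(\lambda_e\cdot z)e)\big)\in\mathbb R\times\ell^\infty\cong\ell^\infty .$$
Write $J=J_{e,n}$. Both $J$ and its left inverse $(s,z)\mapsto se+z/n$ are bounded and commute with coordinatewise differentiation. By Proposition 1, every tangent field of $(JX,J_\#\mu)$ is therefore a.e. the image under $J$ of a tangent field of $X$.

Apply Lemma 3(c) on $JX$ to the first coordinate. We obtain tangent fields $w^{e,n}_k$ on $X$, with $\|J_{e,n}w_k^{e,n}\|\le1$, such that
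$$|\lambda_e\cdot\gamma'|\le\|J_{e,n}\gamma'\|\ \sup_k\lambda_e\cdot w^{e,n}_k(\gamma)\quad\text{along a.e. fragment.}\tag{7}$$

Let $T$ be the bundle spanned by all the $u_k$ and $w^{e,n}_k$. Let $(v_i)$ enumerate the fields $u/\max(1,\|u\|)$, where $u$ runs over the rational linear combinations of these generators. Then $v_i\in\mathcal V$, and $\{v_i(x)\}$ is dense in the unit ball of $T_x$ for every $x$. By Lemma 3, $\sup_i\partial_{v_i}f=|Df|_*$ a.e.

**Part (3).** A Borel section of norm at most 1 is a uniform limit of fields glued from the $v_i$. So every bounded Borel section is tangent, and Proposition 1 applies.

**Parts (1) and (2).** Take $g_j$ from Lemma 3(b). The sequence $(2^{-i}Dg_j\cdot v_i)_i$ converges weakly in $\bigoplus_iL^2(\mu)$ as $j\to\infty$. Pass to convex combinations of tails and then to a subsequence. We may thus assume that, off a Borel null set $N$, we have $Dg_j\cdot v_i\to\partial_{v_i}f$ for every $i$. Since $\|Dg_j\|\le\operatorname{Lip}f$, the limit
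$$d_xf(v):=\lim_jDg_j(x)\cdot v$$
exists for all $x\notin N$ and all $v\in T_x$. Set $d_xf=0$ on $N$.

This defines a covector field with $\|d_xf\|=\sup_i\partial_{v_i}f(x)=|Df|_*(x)$ a.e. The chain rule follows from (2). By transfer, any other covector field satisfying the chain rule takes the value $\partial_{v_i}f$ on $v_i$ a.e., so it equals $df$ a.e.

**Part (4).** Apply part (2) to the functions $\lambda\cdot z$, with $\lambda$ rational and finitely supported. Along a.e. fragment,
$$|\lambda\cdot\gamma'|\le\|\gamma'\|\sup_i\lambda\cdot v_i(\gamma)$$
holds for all such $\lambda$, and hence for all $\lambda\in\ell^1$. So every $\lambda$ that annihilates $T_\gamma$ annihilates $\gamma'$. This means $\gamma'\in\widehat T_\gamma$. By transfer,
$$v(x)\in\widehat T_x\quad\text{a.e., for every tangent field }v.\tag{8}$$
If $T_x$ is reflexive, its unit ball is weak\* compact, so $\widehat T_x=T_x$ by the Krein–Šmulian theorem.

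Now let $x=\gamma(t)$ and $u=\gamma'(t)\in E\setminus\{0\}$, at a time where all the inequalities (7) hold. Given $n$, choose $e\in E_0$ so close to $u$ that $\|e-u\|<1/n$ and $\|J_{e,n}u\|=\lambda_e\cdot u>0$. By (7), some $w=w_k^{e,n}(x)\in T_x$ has $s:=\lambda_e\cdot w>1/2$. Also $\|w-se\|\le1/n$. Hence $\operatorname{dist}(u,T_x)\le3/n$. Since $n$ is arbitrary, $u\in T_x$.

**Part (5).** Let $\xi_j$ be the differential of the $j$-th coordinate function in the chart $(U,\psi)$. Apply transfer to each $v_i$ and use density. For a.e. $x\in U$, the $j$-th coordinate of every $v\in T_x$ equals $\xi_j(x)(d_x\psi(v))$. So $d_x\psi$ is injective and $T_x$ is finite-dimensional. By part (4), the chain rule holds along a.e. fragment in $U$.

If $d_x\psi$ failed to be onto on a set of positive measure, a nonzero Borel covector annihilating its image there would give a nonzero chart differential of the zero function. This contradicts uniqueness in [BES, Theorem 1.2]. The same uniqueness gives the stated formula. ∎

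## 5. Proof of Theorem B

We reach a direction by concatenating fragments, as in [Ba, Lemma 9.1]. Choosing the fragments and the running times at random makes the construction independent of $f$.

**One step.** Take a 1-Lipschitz integral family of $v_i$. Disintegrate $(P\otimes dt)|_\Delta$ over the map $(\omega,t)\mapsto\gamma_\omega(t)$, obtaining probability measures $P_x$. For $s\ge0$, let $Q^i_{x,s}$ be the law under $P_x$ of the point that equals $\gamma_\omega(t+s)$ when this is defined, and $x$ otherwise. On the Borel null set where $P_x$ is not concentrated on the fibre over $x$, put $Q^i_{x,s}=\delta_x$.

The kernel $Q^i_{x,s}$ is Borel and concentrated on $\bar B(x,s)$. Define
$$A^i_rh(x)=\frac1r\int_0^r\!\!\int h\,dQ^i_{x,s}\,ds .$$
Let $h$ be bounded and Borel. For a.e. $(\omega,t)$, the time $t$ is a Lebesgue point of $h\circ\gamma_\omega$. Dominated convergence under $P_x$ gives
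$$A^i_r\big(|h-h(x)|\big)(x)\to0\quad\text{as }r\to0,\text{ for a.e. }x.\tag{9}$$
It follows that, for uniformly bounded Borel $h_r\ge0$ indexed by $r=2^{-n}$,
$$h_r\to0\text{ a.e.}\quad\Longrightarrow\quad A^i_rh_r\to0\text{ a.e.}\tag{10}$$
Indeed, let $H_\delta=\sup_{r\le\delta}h_r$. Then (9) gives $\limsup_rA_r^ih_r\le H_\delta$ a.e., and $H_\delta\to0$ a.e.

**Finitely many steps.** Fix an $L$-Lipschitz $f$ and put $f_i(x)=d_xf(v_i(x))$, so that $|f_i|\le L$. Given $I=(i_1,\dots,i_k)$ and $s\in[0,\infty)^k$, run the Markov chain with $y_0=x$ and $y_j$ distributed according to $Q^{i_j}_{y_{j-1},s_j}$. Set
$$R^I_r(x)=r^{-k-1}\int_{[0,r]^k}\mathbb E\Big|f(y_k)-f(x)-\sum_{j=1}^ks_jf_{i_j}(x)\Big|\,ds .$$
Then $R^I_r\le2kL$. We claim that
$$R^I_r(x)\to0\quad\text{as }r\to0,\text{ for a.e. }x.\tag{11}$$
It suffices to take $r=2^{-n}$, since $R^I_{r'}\le2^{k+1}R^I_r$ for $r/2\le r'\le r$.

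Let $k=1$ and $I=(i)$. By (3), for a.e. $(\omega,t)$ the time $t$ is a density point of the domain and $(f\circ\gamma_\omega)'(t)=f_i(\gamma_\omega(t))$. The error is $o(s)$ when $t+s$ is in the domain. For the remaining $s\in[0,r]$, a set of measure $o(r)$, it is at most $Lr$. Dominated convergence under $P_x$ proves (11).

For $I=(i,I')$, the triangle inequality gives
$$R^I_r(x)\le R^{(i)}_r(x)+A^i_r\big(R^{I'}_r\big)(x)+\sum_{j=2}^kA^i_r\big(|f_{i_j}-f_{i_j}(x)|\big)(x).$$
So (11) follows by induction from (9) and (10).

**The measures $\pi_{x,v}$.** Fix $q\in(0,1)$ with $(1-q)^{-1}\le1+\varepsilon$. Let $t_1,t_2,\dots$ be independent and uniform on $[1-q/2,1]$. Put $\pi_{x,0}=\delta_x$.

For $0\ne v\in T_x$, let $r=\|v\|$ and $w_0=v/r$. Given $w_{j-1}$ in the unit ball of $T_x$, let $i_j$ be the least index with $\|w_{j-1}-v_{i_j}(x)\|<q/2$, and put
$$w_j=\frac{w_{j-1}-t_jv_{i_j}(x)}q,\qquad s_j=rq^{j-1}t_j .$$
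Then $\|w_j\|\le1$ and $v-\sum_{j\le k}s_jv_{i_j}(x)=rq^kw_k$.

Conditionally on $(t_j)$, run the Markov chain with these indices and times. It converges to a point $y_\infty\in X$, with $d(y_k,y_\infty)\le rq^k/(1-q)$. Let $\pi_{x,v}$ be the law of $y_\infty$. It is Borel in $(x,v)$ and concentrated on $\bar B(x,(1+\varepsilon)r)$.

Fix $x$ at which (11) holds for all $I$, and let $w_0$ range over a compact set $C$. If $w_{j-1}$ ranges in a compact subset of the unit ball, finitely many of the balls $B(v_i(x),q/2)$ cover that subset. Then $i_j$ takes finitely many values, and $w_j$ again ranges in a compact set. By induction, $(i_1,\dots,i_k)$ lies in a finite set $\mathcal I_k$ that does not depend on $r$.

The vector $(s_1,\dots,s_k)$ has density at most $c(k,q)\,r^{-k}$ on $[0,r]^k$. Therefore, uniformly in $w_0\in C$,
$$\frac1r\int|f(y)-f(x)-d_xf(v)|\,d\pi_{x,v}(y)\le\frac{2Lq^k}{1-q}+c(k,q)\sum_{I\in\mathcal I_k}R^I_r(x).$$
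Letting $r\to0$ and then $k\to\infty$ proves the first assertion.

**The doubling case.** Choose $N$ such that every closed ball is covered by $N$ closed balls of half the radius with centres in $\{p_l\}$. Let $\exp_x0=x$. For $v\neq0$, put $\pi=\pi_{x,v}$, $R=(1+\varepsilon)\|v\|$ and $z_0=x$. Let $z_{k+1}$ be the first $p_l$ with
$$d(p_l,z_k)\le2^{1-k}R\quad\text{and}\quad\pi\big(\bar B(p_l,2^{-k-1}R)\big)\ge N^{-k-1}.$$
Such a point exists by induction and the pigeonhole principle.

The limit $\exp_xv=\lim_kz_k$ is Borel in $(x,v)$. It satisfies $\pi(\bar B(\exp_xv,5\cdot2^{-k}R))\ge N^{-k}$ for all $k$. Hence it lies in $\bar B(x,R)$, and
$$|f(\exp_xv)-f(x)-d_xf(v)|\le5L\,2^{-k}R+N^k\int|f(y)-f(x)-d_xf(v)|\,d\pi(y).$$
A doubling space has finite Hausdorff dimension. By [BES, Theorem 5.5] and Theorem A(5), the unit sphere of $T_x$ is compact for a.e. $x$. So the integral is $o(\|v\|)$. Divide by $\|v\|$, let $v\to0$, and then let $k\to\infty$. ∎

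## 6. Proofs of Theorem C and Corollary D

Let $T_x^\perp\subset\ell^1$ be the annihilator of $T_x$.

**Lemma 4.** *Let $g\in\mathcal S$, and let $\eta:X\to\ell^1$ be Borel with $\eta(x)\in T_x^\perp$ and $\|Dg+\eta\|\le1$ on $X$. For every $\delta>0$ there is $h\in\mathcal S$ with*
$$\operatorname{Lip}h<1,\qquad\sup_{\ell^\infty}|h-g|<\delta,\qquad\int\|Dh-Dg-\eta\|\,d\mu<\delta .$$

*Proof.* By (8), $\eta\cdot v=0$ a.e. for every tangent $v$. So Lemma 2 applies with $f=g|_X$, $\xi=Dg+\eta$ and $\rho=0$. Use it with a compact $K$ satisfying $\mu(X\setminus K)<\varepsilon$ to obtain $\tilde g\in\mathcal S$.

Put $h_0=g+\theta_\varepsilon(\tilde g-g)$. At each point, $Dh_0$ is a convex combination of $Dg$ and $D\tilde g$, so $h_0\in\mathcal S$. Also $Dh_0=D\tilde g$ on $K$, and $|h_0-g|\le2\varepsilon$ everywhere. For small $\varepsilon$, the function $h=(1-\varepsilon)h_0$ works. ∎

**Proof of Theorem C.** As in [AM], we perturb at smaller and smaller scales.

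The unit balls of the $T_x^\perp$ are the closed sections of a Borel subset of $X\times\ell^1$. By measurable selection [CV, Theorem III.22], there are Borel maps $\eta_k$, with values in these balls, such that $\{\eta_k(x)\}$ is dense in the ball for a.e. $x$. Re-enumerate them so that each map occurs infinitely often.

We construct $g_1=0,h_1,g_2,h_2,\dots$ in $\mathcal S$. Suppose $g_k$ is given, with $L_k=\operatorname{Lip}g_k<1$. Put
$$c_k(x)=1-\|Dg_k(x)\|,\qquad\varepsilon_k=2^{-k-1}(1-L_k).$$
Lemma 4 with $\eta=c_k\eta_k$ gives $h_k$ such that
$$A_k=\{\|Dh_k-Dg_k-c_k\eta_k\|\le\varepsilon_k\}$$
has measure greater than $1-2^{-k}$. On $A_k$ we have $\|Dh_k-c_k\eta_k\|\le L_k+\varepsilon_k\le1$. So Lemma 4 applies to $h_k$ with $\eta=-1_{A_k}c_k\eta_k$. It gives $g_{k+1}$ with $L_{k+1}<1$ and
$$\|Dg_{k+1}-Dg_k\|\le2\varepsilon_k\le2^{-k}c_k$$
outside a set of measure at most $2^{1-k}$.

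Denote the interlaced sequence by $G_1,G_2,\dots$. Once $G_n$ is chosen, pick $r_n\in(0,1/n)$ with $r_n\operatorname{Lip}(DG_n)\le1/n$. In the next use of Lemma 4, also require
$$\sup|G_{n+1}-G_n|\le2^{-n}\min_{m\le n}r_m .$$
Then $G_n$ converges uniformly to a 1-Lipschitz $g$, and $\sup|g-G_n|\le2^{1-n}r_n$.

By the Borel–Cantelli lemma, a.e. $x$ avoids the exceptional sets for all large $k$. For such $x$, the gradients $Dg_k(x)$ converge in $\ell^1$ to some $\zeta$. Since eventually $c_{k+1}(x)\ge(1-2^{-k})c_k(x)$, we have $c_k(x)\to c>0$. Moreover, $\|Dh_k(x)-\zeta-c\,\eta_k(x)\|\to0$.

Let $\gamma$ be as in the theorem, and put $v=\gamma'(0)$. The vectors $w_n=(\gamma(r_n)-x)/r_n$ are bounded and converge weak\* to $v$. By the choice of $r_n$,
$$\frac{g(\gamma(r_n))-g(x)}{r_n}=DG_n(x)\cdot w_n+o(1).$$
Along the indices of the $g_k$, these quotients tend to $\zeta\cdot v$. Since $v\notin\widehat T_x$, one of the selected maps $\eta$ has $\eta(x)\cdot v\ne0$. Along the indices of those $h_k$ with $\eta_k=\eta$, the quotients tend to the different value $\zeta\cdot v+c\,\eta(x)\cdot v$. ∎

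**Proof of Corollary D.** Embed $E$ linearly and isometrically in $\ell^\infty$, and apply Theorem A with $X=E$. Fragments extend to Lipschitz curves in $E$, so by the RNP they are a.e. differentiable in norm, with velocity in $E$. By transfer, $T_x\subset E$ a.e.

By Theorem A(4), $T$ contains the velocities along a.e. fragment. By transfer, any other bundle with this property contains each $v_i(x)$ a.e. So $T$ is the least one.

Consider an integral family of $v_i$. For a.e. $\omega$ and a.e. $t$, with $x=\gamma_\omega(t)$, the time $t$ is a density point of the domain, $\gamma_\omega$ has norm derivative $v_i(x)$ at $t$, and (3) holds at $t$. Since $f$ is Lipschitz, these facts give
$$f(x+sv_i(x))=f(x)+s\,d_xf(v_i(x))+o(s).$$
So this expansion holds for a.e. $x$ and all $i$. It extends to every $v\in T_x$ by density and the Lipschitz bound.

If $E^*$ is separable, take as coordinates a dense sequence in its unit ball. Then every element of $E^*$ is the restriction of an element of $\ell^1$, so $\widehat T_x\cap E=T_x$ by the Hahn–Banach theorem. Apply Theorem C to the curves $t\mapsto x+tv$. ∎

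## 7. Proof of Theorem E

### The space

Let $W$ be the set of finite binary words. For $s\in W$, let $e_s\in\ell^\infty(W)$ be the indicator of the set of words that begin with $s$. Put
$$X=\Big\{\sum_{s\in W}x_se_s:\ 0\le x_s\le2^{-|s|}\Big\}.$$
The terms with $|s|=n$ have disjoint supports, so their sum has norm at most $2^{-n}$. Thus $X$ is compact, and the $x_s$ parametrize it homeomorphically. Let $\mu$ make the $x_s$ independent and uniformly distributed. By Fubini's theorem, the segments parallel to $e_s$ form an integral family, so each constant field $e_s$ is tangent.

Let $\psi=(\psi_i)$ be given. After rescaling, each $\psi_i$ is 1-Lipschitz. Signed sums of disjointly supported unit vectors have norm 1, so $\sum_{|s|=n}|\partial_{e_s}\psi_i|\le1$ a.e.

For a uniformly random infinite word $\sigma$, with initial segments $\sigma|n$, the expectation of $\int|\partial_{e_{\sigma|n}}\psi_i|\,d\mu$ is therefore at most $2^{-n}$. These bounds are summable, so we can fix $\sigma$ such that $\partial_{e_{\sigma|n}}\psi_i\to0$ a.e. for every $i$. Define
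$$f(x)=\sum_{n\ge0}x_{\sigma|n},\qquad b=e_{\sigma|1},\qquad h_n=e_{\sigma|n}-e_{\sigma|(n+1)}\quad(n\ge1).$$
The function $f$ is a pointwise limit of coordinate functions of $\ell^\infty(W)$, so it is 1-Lipschitz. It satisfies $\partial_bf=1$ and $\partial_{h_n}f=0$.

The $h_n$ are disjointly supported unit vectors. So $\sum_n|\partial_{h_n}\phi|\le\operatorname{Lip}\phi$ a.e. for every Lipschitz $\phi$. Choosing Borel representatives suitably, we obtain linear contractions of $\ell^\infty$,
$$A_xy=\Big(\sum_{n\ge1}y_n\,\partial_{h_n}\psi_i(x)\Big)_i .$$
By telescoping and the choice of $\sigma$, we have $A_x\mathbf 1=\partial_b\psi(x)$ a.e.

If $F$ is universally measurable and satisfies (1), transfer gives
$$F(x,\partial_v\psi(x))=\partial_vf(x)\quad\text{a.e., for every tangent }v.\tag{12}$$

**Lemma 5.** *Let $u_n:[0,1]\to[-2,2]$ be Borel, and put $U_n(t)=\int_0^tu_n$. Suppose that $U_n(1)=0$ and $\sup|U_n|\le6\cdot3^{-n}$ for all large $n$. Then $v(x)=\sum_nu_n(x_\varnothing)h_n$ is tangent, and $\partial_v\phi=\sum_nu_n(x_\varnothing)\partial_{h_n}\phi$ for every Lipschitz $\phi$.*

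*Proof.* Let $\chi$ be a smooth function of finitely many parameters $x_s$, and let $g\in\mathcal S$. Write $\partial_s=\partial/\partial x_s$, so that $|\partial_sg|=|Dg\cdot e_s|\le1$.

For large $n$ and $s\in\{\sigma|n,\sigma|(n+1)\}$, the function $\chi$ does not depend on $x_s$. Integration by parts in $x_\varnothing$ gives
$$\int\chi\,u_n\,\partial_sg\,d\mu=-\int U_n\,\partial_\varnothing\chi\,\partial_sg\,d\mu-\int U_n\,\chi\,\partial_s(\partial_\varnothing g)\,d\mu .$$
In the last term, integrate first in $x_s$ and use $|\partial_\varnothing g|\le1$. This bounds the term by $2^{|s|+1}\sup|U_n|\sup|\chi|$. Hence
$$\Big|\int\chi\,u_n\,Dg\cdot h_n\,d\mu\Big|\le C\,(2/3)^n,$$
with $C$ independent of $n$ and of $g\in\mathcal S$.

If $g_j\rightsquigarrow\phi$, we may therefore pass to the limit term by term:
$$\int\chi\,Dg_j\cdot v\,d\mu\to\int\chi\sum_nu_n\,\partial_{h_n}\phi\,d\mu .$$
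Such functions $\chi$ are dense in $L^1(\mu)$, and both claims follow. ∎

### Part (1)

The argument is in the spirit of Blackwell's theorem that no Borel function identifies limits in probability [Bl].

Suppose a Borel $F$ satisfies (1). Let $Y=\{-1,1\}^{\mathbb N}$, and for $c=\pm1/3$ put
$$B_c=\{y\in Y:\ F(x,A_xy)=c\text{ for a.e. }x\}.$$
These two sets are Borel and disjoint. By the Baire property, one of them, say $B_c$, is meagre in a cylinder $O$ obtained by fixing the first $n_0$ coordinates. Write $B_c\cap O\subset\bigcup_kM_k$, where the $M_k$ are increasing, closed and nowhere dense.

There are integers $n_0<n_1<\cdots$ and a point $z\in Y$ such that no element of $M_k$ agrees with $z$ on the block $I_k=(n_{k-1},n_k]$. To construct the $k$-th block, treat the $2^{n_{k-1}}$ possible prefixes in turn. For each one, extend the block until the corresponding cylinder misses $M_k$.

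Define a 1-periodic map $y:\mathbb R\to O$ as follows. For $n\in I_k$, let $y_n(\beta)$ be $z_n$, $-z_n$ or $3c$, according as the $n_k$-th ternary digit of $\beta$ is $0$, $1$ or $2$. For a.e. $\beta$, the first case occurs for infinitely many $k$, and so $y(\beta)$ lies in no $M_k$. Therefore
$$y(\beta)\notin B_c\quad\text{for a.e. }\beta.\tag{13}$$

On the other hand, for $n\in I_k$ the function $y_n-c$ has mean zero and period $3^{1-n_k}\le3^{1-n}$. So for each $\beta$, Lemma 5 applies to $u_n(t)=y_n(t+\beta)-c$. The tangent field $v=cb+\sum_nu_n(x_\varnothing)h_n$ satisfies
$$\partial_vf=c,\qquad\partial_v\psi(x)=A_x\,y(x_\varnothing+\beta).$$
By (12), for every $\beta$ we have $F(x,A_xy(x_\varnothing+\beta))=c$ for a.e. $x$. Fubini's theorem and a translation in $\beta$ give $F(x,A_xy(\beta))=c$ for a.e. $(x,\beta)$. So $y(\beta)\in B_c$ for a.e. $\beta$, contradicting (13).

### Part (2)

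We use two set-theoretic results.

- Under the continuum hypothesis there is a *medial limit* (Mokobodzki; see [Me]). This is a positive, universally measurable linear functional $\mathrm{LIM}$ on $\ell^\infty$ that extends the ordinary limit. It satisfies $\int\mathrm{LIM}_j\,\phi_j=\mathrm{LIM}_j\int\phi_j$ for uniformly bounded measurable $\phi_j$ on any complete finite measure space.
- It is consistent with ZFC that no universally measurable, finitely additive probability on $\mathcal P(\mathbb N)$ vanishes on singletons (Larson [La]).

Assume first that a medial limit exists. Let $X\subset\ell^\infty$ be arbitrary, and let $\psi$ be the sequence of coordinates. Given $f$, take $g_j\rightsquigarrow f$ with $\operatorname{Lip}g_j\le\operatorname{Lip}f$, and set
$$F(x,v)=\mathrm{LIM}_j\,Dg_j(x)\cdot v .$$
This is universally measurable, and linear in $v$ with norm at most $\operatorname{Lip}f$. For every fragment $\gamma$ and every measurable subset $A$ of its domain,
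$$\int_AF(\gamma,\gamma')\,dt=\mathrm{LIM}_j\int_A(g_j\circ\gamma)'\,dt=\int_A(f\circ\gamma)'\,dt .$$
So (1) holds, in fact along every fragment.

Conversely, suppose the statement holds for the compact space above, with some sequence $\psi$. Take the function $f$ constructed from $\psi$, and the corresponding $F$. Put
$$H(y)=\int F(x,A_xy)\,d\mu(x),\qquad y\in\ell^\infty .$$
Then $H$ is linear of norm at most 1, and it is universally measurable by Fubini's theorem. Applying (12) to $b$ and to $h_n$ gives $H(\mathbf 1)=1$ and $H(1_{\{n\}})=0$. Since $\|H\|=H(\mathbf 1)$, the functional $H$ is positive.

Thus $S\mapsto H(1_S)$ is a universally measurable, finitely additive probability that vanishes on singletons. The statement therefore holds under the continuum hypothesis and fails in Larson's model. ∎

## References

- [AB] A. Arroyo-Rabasa, G. Bouchitté, *Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture*, arXiv:2508.08212.
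- [AM] G. Alberti, A. Marchese, *On the differentiability of Lipschitz functions with respect to measures in the Euclidean space*, Geom. Funct. Anal. 26 (2016), 1–66.
- [AT] L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014), 1179–1234.
- [Ba] D. Bate, *Structure of measures in Lipschitz differentiability spaces*, J. Amer. Math. Soc. 28 (2015), 421–482.
- [BCJ] G. Bouchitté, T. Champion, C. Jimenez, *Completion of the space of measures in the Kantorovich norm*, Riv. Mat. Univ. Parma (7) 4\* (2005), 127–139.
- [BCTVW] D. Bate, E. Caputo, J. Takáč, P. Valentine, P. Wald, *Structure of metric 1-currents: approximation by normal currents and representation results*, arXiv:2508.08017.
- [BES] D. Bate, S. Eriksson-Bique, E. Soultanis, *Fragment-wise differentiable structures*, arXiv:2402.11284.
- [Bl] D. Blackwell, *There are no Borel SPLIFs*, Ann. Probab. 8 (1980), 1189–1190.
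- [CES] I. Caamano, S. Eriksson-Bique, E. Soultanis, *Embeddability and rectifiability of Lipschitz differentiability spaces*, arXiv:2609.06700.
- [Ch] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999), 428–517.
- [CV] C. Castaing, M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.
- [Ki] B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994), 113–123.
- [La] P. B. Larson, *The filter dichotomy and medial limits*, J. Math. Log. 9 (2009), 159–165.
- [Me] P.-A. Meyer, *Limites médiales, d'après Mokobodzki*, Séminaire de Probabilités VII, Lecture Notes in Math. 321 (1973), 198–204.
- [S1] A. Schioppa, *Derivations and Alberti representations*, Adv. Math. 293 (2016), 436–528.
- [S2] A. Schioppa, *Metric currents and Alberti representations*, J. Funct. Anal. 271 (2016), 3007–3081.
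- [We] N. Weaver, *Lipschitz Algebras*, 2nd ed., World Scientific, 2018.
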